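# The isomorphism problem for computable abelian $p$-groups of every bounded length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calvert computed the many-one complexity of isomorphism for computable reduced abelian $p$-groups of length at most $\alpha$, where $\alpha$ is a limit ordinal. We determine, for every computable $\alpha$, the exact degree of this relation under computable reducibility of equivalence relations. These degrees increase strictly at every ordinal. The main tool is a transfinite realization theorem for Ulm invariants, which also yields the Scott complexity of every countably infinite abelian $p$-group. Finally, we show that the set of Ulm functions realized by computable reduced groups of length $\omega^2$ is $\Sigma^0_{\omega+2}$-complete. Hence the characterization of Khisamiev and of Ash, Knight and Oates has no level-by-level extension to that length.

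## 1. Introduction

Fix a prime $p$. A *group* is a countable abelian $p$-group, possibly finite. Its Ulm function is
$$u_G(\delta)=\dim\,(p^\delta G)[p]/(p^{\delta+1}G)[p]\in\omega+1,$$
and its *length* is the least $\delta$ with $p^\delta G=p^{\delta+1}G$. Let $K_\alpha$ be the class of computable reduced groups of length at most $\alpha$. Let $E_\alpha$ be the isomorphism relation on indices of members of $K_\alpha$.

A problem is $\Gamma$-complete *within* $K_\alpha$ if it agrees with a $\Gamma$ set on such indices, and every $\Gamma$ set is many-one reducible to it by a function producing only such indices.

### Previous results

- Calvert [5] proved that if $\alpha=\omega\beta>0$ is computable, then $E_\alpha$ is $\Pi^0_{\hat\alpha}$-complete within $K_\alpha$. Here $\hat\alpha=2\beta+1$ for successor $\beta$, and $\hat\alpha=\beta$ for limit $\beta$. With no bound on length, isomorphism of computable groups is a complete $\Sigma^1_1$ equivalence relation [10].
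- Calvert, Harizanov, Knight and Miller [6] computed the index sets of individual reduced groups of length less than $\omega^2$.
- Alvir, Csima and MacLean [1] gave upper bounds on the Scott complexity of reduced groups. They proved these sharp for limit lengths and for some groups of successor length. Gonzalez, Rossegger and Turetsky [11] showed that some group has Scott complexity $\Sigma_3$ or infinitely many have complexity $d\text{-}\Sigma_2$. They asked which non-$\Pi$ complexities occur.
- Khisamiev [12], and Ash, Knight and Oates [3], characterized the computable reduced groups of length less than $\omega^2$ using limitwise monotonic functions. Downey, Melnikov and Ng [9] showed that at length $\omega^2$ these functions need not be uniform. The characterization problem at that length was left open.

### Definitions

Let $J_\gamma$ be a Turing-complete $\Delta^0_{2\gamma+1}$ set, chosen uniformly, with $J_n=\emptyset^{(2n)}$ for finite $n$. Thus $\Sigma^0_{2\gamma+k}=\Sigma^0_k(J_\gamma)$ for $1\le k<\omega$.

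A function is *$X$-limitwise monotonic* if it is the pointwise supremum of an $X$-computable nondecreasing approximation. A function $w:\omega\to\omega+1$ is *$X$-presented* if $\{(m,k):k<w(m)\}$ is $\Sigma^0_2(X)$.

A function $u:\omega\beta\to\omega+1$ is *effective* if $m\mapsto u(\omega\gamma+m)$ is $J_\gamma$-presented, uniformly in $\gamma<\beta$. A *scale* for $u$ is a family of strictly increasing functions $g_\gamma:\omega\to\omega\setminus\{0\}$, for $\gamma<\beta$, that are uniformly $J_\gamma$-limitwise monotonic and satisfy $u(\omega\gamma+g_\gamma(i))>0$ for all $i$. A group $G$ of computable length $\omega\beta+n$ is *scaled* if $u_G\restriction\omega\beta$ has a scale.

Each block $[\omega\gamma,\omega\gamma+\omega)$ with $\gamma<\beta$ contains infinitely many nonzero Ulm invariants. So every group with computable Ulm function is scaled, and every group is scaled relative to some oracle. By Khisamiev's theorem, every computable reduced group of length less than $\omega^2$ is scaled.

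For equivalence relations on sets of indices, write $E\le_c F$ if some computable $f$ maps the domain of $E$ into that of $F$ and satisfies $x\mathrel Ey\iff f(x)\mathrel Ff(y)$ there. We use two benchmark relations.

- $L_\beta$ is equality of sequences $(S_\gamma)_{\gamma<\beta}$ of uniformly $\Sigma^0_{2\gamma+2}$ sets, given by indices. For successor $\beta$, taking joins shows that $L_\beta$ is equivalent to equality of $\Sigma^0_{2\beta}$ sets.
- $H_{\beta,n}$ is defined on indices of $J_\beta$-limitwise monotonic functions $\omega\to\{0,\dots,n\}$. Two functions are equivalent if they take each of the values $1,\dots,n$ equally often.

### New results

**Theorem A.** Let $\alpha=\omega\beta+n>0$ be computable, with $n<\omega$.

1. $E_\alpha\equiv_c L_\beta\times H_{\beta,n}$. If $n\geq1$, isomorphism of all computable groups of length at most $\alpha-1$, reduced or not, has this same degree.
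2. $E_\alpha<_cE_{\alpha'}$ for every computable $\alpha'>\alpha$.
3. Within $K_\alpha$, the relation $E_\alpha$ is $\Pi^0_{\hat\alpha}$-complete if $n=0$, $\Pi^0_{2\beta+2}$-complete if $n=1$, and $\Pi^0_{2\beta+3}$-complete if $n\ge2$.

The case $n=0$ of (3) is Calvert's theorem, and (3) for $\alpha<\omega^2$ also follows from [6]. Many-one complexity is constant on each interval $[\omega\beta+2,\omega\beta+\omega]$, whereas (2) separates all of these lengths.

**Theorem B.** Let $G$ be an infinite group of length $\omega\beta+n$, and write
$$C=p^{\omega\beta}G\cong\bigoplus_{k=1}^n\mathbb Z(p^k)^{(m_k)}\oplus\mathbb Z(p^\infty)^{(m_{n+1})}.$$
Define $\Gamma$ by the following table.

| Condition | $\Gamma$ |
|---|---|
| (a) $C=0$ | $\Pi_{2\beta+1}$ |
| (b) $C$ is finite and nonzero | $d\text{-}\Sigma_{2\beta+1}$ |
| (c) $C$ is infinite, and $m_k=\omega$ implies $m_j=0$ for all $j<k$ | $\Pi_{2\beta+2}$ |
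| (d) exactly one $m_k$ is infinite, and $m_j>0$ for some $j<k$ | $d\text{-}\Sigma_{2\beta+2}$ |
| (e) at least two $m_k$ are infinite | $\Pi_{2\beta+3}$ |

1. The Scott complexity of $G$, that is, the least complexity of a Scott sentence for $G$, is $\Gamma$.
2. If $G$ is computable and scaled, its index set is many-one complete for the lightface class $\Gamma$. If $G$ is also reduced of successor length $\alpha$, this holds within $K_\alpha$.
3. If $G$ is computable, scaled and reduced of limit length $\alpha$, its index set is $\Pi^0_{\hat\alpha}$-complete within $K_\alpha$.

Part (3) says that Calvert's lower bound is attained by each single scaled isomorphism class of length $\alpha$. Part (1) settles the cases left open in [1] and answers the question from [11]. The Scott complexities of infinite groups are exactly $\Pi_\xi$ and $d\text{-}\Sigma_\xi$ for countable successor ordinals $\xi\ge2$.

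Both theorems rest on Theorem 3.1, which shows that every effective function with a scale is realized by a computable group. Our last result shows that no condition of this kind can be both necessary and sufficient. List the effective functions on $\omega^2$ by
$$u^e(\omega n+m)=\bigl|\{k:\langle n,m,k\rangle\in W_e^{J_n'}\}\bigr|.$$

**Theorem C.** The set of $e$ such that $u^e$ is the Ulm function of a computable reduced group of length $\omega^2$ is $\Sigma^0_{\omega+2}$-complete. Hardness holds already for $\{0,\omega\}$-valued functions with at most one zero in each block.

A criterion of the form $\exists c\,\forall n\,\theta_n(e,c)$, with $(\theta_n)$ a computable sequence of arithmetical formulas, defines a $\Sigma^0_{\omega+1}$ set. By Theorem C, no such criterion characterizes the computable reduced groups of length $\omega^2$. This excludes Khisamiev's conditions with any effectively prescribed arithmetical amount of uniformity.

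We do not determine the index sets of unscaled groups. Theorems A, B(1) and C have no scale hypothesis.

## 2. Preliminaries

We follow [2] for the hyperarithmetical hierarchy and computable infinitary formulas. Computable ordinals come with fixed notations. The structure $A_e$ is the one whose atomic diagram is computed by program $e$. Universes are computable subsets of $\omega$.

By Ulm's theorem and the classification of divisible groups,
$$G\cong H\iff u_G\restriction\omega\beta=u_H\restriction\omega\beta\ \text{ and }\ p^{\omega\beta}G\cong p^{\omega\beta}H.\tag{2.1}$$

The subgroup $p^{\omega\gamma}G$ is uniformly defined by a computable $\Pi_{2\gamma}$ formula, and "$u_G(\omega\gamma+m)>k$" is a computable $\Sigma_{2\gamma+2}$ sentence [4, 5]. So for computable $G$, the group $p^{\omega\beta}G$ is uniformly $J_\beta$-computable and $u_G\restriction\omega\beta$ is effective. Agreement of the Ulm functions of two computable groups below $\alpha=\omega\beta$ is $\Pi^0_{\hat\alpha}$, and in particular $\Pi^0_1(J_\beta)$.

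### Trees

Trees are rooted and grow downward. A *subtree* contains the root and is closed under parents. An *$X$-c.e. tree* is enumerated with oracle $X$, each new node being given together with its previously enumerated parent. To *hang* a tree beneath $x$ is to make the root of a fresh copy of it a child of $x$. A *chain of length $k$* is a path with $k$ nodes.

The rank of a node is $\operatorname{rk}x=\sup\{\operatorname{rk}y+1:y\text{ a child of }x\}$, with value $\infty$ on infinite paths. The rank of a tree is the rank of its root. Let $T^{[\delta]}$ consist of the root and all nodes of rank at least $\delta$. Then $(T^{[\delta]})^{[\epsilon]}=T^{[\delta+\epsilon]}$.

The group $G(T)$ is generated by the nodes of $T$, subject to the relations that the root is $0$ and $px$ is the parent of $x$. We use the following standard facts [16].

- Every element is uniquely a finite sum $\sum c_xx$ over nonroot nodes, with $0\le c_x<p$. Hence a c.e. tree uniformly yields a computable group.
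- The subgroup $p^\delta G(T)$ is $G(T^{[\delta]})$.

For each nonroot node of successor rank $\delta+1$, choose one child of rank $\delta$ and call it *preferred*. Then
$$u_{G(T)}(\delta)=\text{the number of nonroot, nonpreferred nodes of rank }\delta.\tag{2.2}$$
Indeed, the nonroot nodes of rank $\delta$ form a basis of $p^\delta G/p^{\delta+1}G$. The Ulm invariant is the dimension of the kernel of multiplication by $p$ from this space to $p^{\delta+1}G/p^{\delta+2}G$.

### Tickets

Let $w$ be $X$-presented. With oracle $X$ we can uniformly issue *tickets*, each having a value $m\in\omega$, and later cancel some of them, so that exactly $w(m)$ tickets of value $m$ are never cancelled.

To do this, take uniformly $X$-c.e. sets $W_{m,k}$ that are finite exactly when $k<w(m)$. Issue a ticket of value $m$ for each pair $(m,k)$. Whenever $W_{m,k}$ grows, cancel that ticket and issue a replacement.

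### Groups of length at most $\omega$

The following fact is known (compare [13]). We include a short proof.

**Lemma 2.1.** From an $X$-computable group $C$ of length at most $\omega$, one can uniformly $X$-enumerate a tree $B$ with $G(B)\cong C$, consisting of finite or infinite chains hung beneath the root.

*Proof.* Enumerate a finite or infinite basis $e_0,e_1,\dots$ of $C[p]$. Let $h_i\le\omega$ be the largest height in the finite coset $e_i+\langle e_0,\dots,e_{i-1}\rangle$, counting infinite heights as $\omega$. The values $h_i$ are $X$-limitwise monotonic.

Choose $z_i$ in that coset attaining $h_i$. Suppose $z\in(p^kC)[p]$, where $k\leq\omega$, and $e_i$ is the last basis vector occurring in $z$. Then $h_i\ge k$, and subtracting a multiple of $z_i$ removes $e_i$. By induction, $\{z_i:h_i\ge k\}$ is a basis of $(p^kC)[p]$.

Thus $u_C(k)=|\{i:h_i=k\}|$ for finite $k$, and the divisible part has rank $|\{i:h_i=\omega\}|$. Use a chain of length $h_i+1$ for each finite $h_i$, and an infinite chain otherwise. ∎

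### True stages

We use Montalbán's true stages [14], in the form given in [15, Chapter IX]. See [8, §2] for a discussion of this variant and its indexing at infinite levels.

**Theorem 2.2 (Montalbán).** For each computable ordinal $\eta$ there are uniformly computable partial orders $\le_\xi$ on $\omega$, for $\xi\le\eta$, with the following properties.

- The order $\le_0$ is the usual one. The orders decrease as $\xi$ increases, and $\le_\lambda$ is $\bigcap_{\xi<\lambda}\le_\xi$ for limit $\lambda$.
- $(\clubsuit)$ If $r<s<t$, $r\le_{\xi+1}t$ and $s\le_\xi t$, then $r\le_{\xi+1}s$.
- Call $s$ *$\xi$-true* if it lies on an infinite $\le_\xi$-increasing sequence. The set of $\xi$-true stages is infinite and Turing-complete for $\Delta^0_{\xi+1}$, uniformly in $\xi$.

The theorem relativizes. Take $\eta=2\beta$. For $\gamma\le\beta$, write $\sqsubseteq_\gamma$ for $\le_{2\gamma}$, and let $Z_\gamma$ be the set of $2\gamma$-true stages. The sets $Z_\gamma$ decrease, $Z_0=\omega$, and $Z_\gamma$ uniformly computes $J_\gamma$.

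**Lemma 2.3.**

1. If $t\in Z_\gamma$, then $\{s:s\sqsubseteq_\gamma t\}=Z_\gamma\cap[0,t]$.
2. For limit $\lambda$, we have $Z_\lambda=\bigcap_{\gamma<\lambda}Z_\gamma$.
3. We have $s\in Z_{\gamma+1}$ if and only if $s\sqsubseteq_{\gamma+1}t$ for infinitely many $t\in Z_\gamma$.

*Proof.* A $\le_\xi$-predecessor of a $\xi$-true stage is $\xi$-true. We show by induction that any two $\xi$-true stages are $\le_\xi$-comparable. The zero and limit cases are immediate. For the successor step we prove more:

$(\dagger)$ If $r$ is $(\xi+1)$-true and $t>r$ is $\xi$-true, then $r\le_{\xi+1}t$.

Choose a $(\xi+1)$-true $v>t$ with $r\le_{\xi+1}v$. By induction $t\le_\xi v$, so $(\clubsuit)$ applies. This proves (1).

For (2), let $s$ lie in the intersection and take $t>s$ in $Z_\lambda$. By (1) and continuity, $s\sqsubseteq_\lambda t$, so $s\in Z_\lambda$.

The forward direction of (3) follows from (1). Conversely, take $r>s$ in $Z_{\gamma+1}$, and then $t>r$ in $Z_\gamma$ with $s\le_{2\gamma+2}t$. By $(\dagger)$, $r\le_{2\gamma+1}t$. By $(\clubsuit)$, $s\le_{2\gamma+2}r$, so $s\in Z_{\gamma+1}$. ∎

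## 3. The realization theorem

**Theorem 3.1.** Let $\beta$ be computable, let $u:\omega\beta\to\omega+1$ be effective with a scale, and let $B$ be a $J_\beta$-c.e. tree. Uniformly in indices for these data, there is a c.e. tree $T$ such that
$$u_{G(T)}\restriction\omega\beta=u\qquad\text{and}\qquad T^{[\omega\beta]}\cong B.$$
In particular, $p^{\omega\beta}G(T)\cong G(B)$. The statement relativizes to any oracle.

For finite $\beta$ this goes back to [3, 12]. The next lemma is a version of the chain-attaching construction of Ash, Knight and Oates (see [9]), arranged so that it can be iterated transfinitely.

**Lemma 3.2.** Let $U$ be an $X$-c.e. tree, and let $V$ be a $\Pi^0_2(X)$ subtree such that each node of $U\setminus V$ has finitely many descendants. Let $w$ be $X$-presented. Let $g:\omega\to\omega\setminus\{0\}$ be strictly increasing and $X$-limitwise monotonic, with $w(g(i))>0$ for all $i$.

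Then one can uniformly $X$-enumerate a tree $S$ having $U$ as a subtree, such that $S^{[\omega]}=V$ and $u_{G(S)}\restriction\omega=w$.

*Proof.* The range of $g$ is $X'$-computable. Let $w^-$ be obtained from $w$ by subtracting one on this range, with $\omega-1=\omega$. Then $w^-$ is $X$-presented, and we issue tickets for it.

Fix a nondecreasing approximation $g(i,s)\ge i+1$ to $g(i)$. Arrange that every nonroot node of $U$ *fires* at least once, and that it fires infinitely often exactly when it belongs to $V$.

We hang chains beneath nodes of $U$. Some chains receive numbers, which are given out in the order $0,1,2,\dots$. New numbered chains start with length one. At stage $s$, process finitely many events according to the following rules.

1. When $x$ fires, hang a new numbered chain beneath $x$, and then beneath each nonroot ancestor of $x$, proceeding toward the root.
2. When a ticket of value $m$ is issued, hang an unnumbered chain of length $m+1$ beneath the root. If the ticket is cancelled, first use up any unused numbers below $m$ on new chains beneath the root. Then give the ticket's chain the next number.
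3. Hang one new numbered chain beneath the root.
4. Lengthen chain $i$ to length $g(i,s)$ if it is currently the latest chain beneath a nonroot node, and to length $g(i,s)+1$ otherwise.

No rule requires a chain to shrink. Every number is used, and every chain has a finite final length.

A nonroot node of $V$ receives chains of unbounded lengths, so its rank is at least $\omega$.

Now let $x\in U\setminus V$. Its finitely many descendants all lie outside $V$, so $x$ receives only finitely many chains. Let $i(x)$ be the number of its last chain. By rule 1, $i(y)<i(x)$ for each child $y\in U$ of $x$. We claim that $\operatorname{rk}x=g(i(x))$, by induction on the finite tree beneath $x$. The children of $x$ are:

- the top of its last chain, of rank $g(i(x))-1$;
- the tops of its earlier chains, of ranks $g(j)$ with $j<i(x)$;
- its children $y\in U$, of ranks $g(i(y))$.

Since $g$ is strictly increasing, the claim follows, and we may prefer the top of the last chain. In particular, $S^{[\omega]}=V$.

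The nonroot, nonpreferred nodes of finite rank are now the nodes of $U\setminus V$ and the tops of all chains other than these last chains. So each number $i$ contributes exactly one such node, of rank $g(i)$. Each uncancelled ticket of value $m$ contributes one, of rank $m$. By (2.2), $u_{G(S)}\restriction\omega=w$. ∎

*Proof of Theorem 3.1.* We first describe how any uniform family of oracle programs $(M_\gamma)_{\gamma\le\beta}$ produces a c.e. tree $T$. We then choose the programs.

**The construction.** Each nonroot node $x$ has a birth stage $b(x)$, a level $\ell(x)\le\beta$, and a name in $\omega$. A node is *$\gamma$-visible at stage $t$* if it is the root, or if it has level at least $\gamma$ and its birth stage is $\sqsubseteq_\gamma t$.

The program $M_\gamma$ outputs instructions of the form "add a node with name $m$ and parent $y$". Here $y$ is the root, a node of level greater than $\gamma$, or a name from an earlier instruction. A name refers to the first $\gamma$-visible node of level $\gamma$ bearing that name.

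At stage $t$, consider each $\gamma\le\beta$ whose code is less than $t$. Run $M_\gamma$ for $t$ steps with oracle $\{s:s\sqsubseteq_\gamma t\}$, stopping at any query above $t$. Go through its instructions in order. Carry out an instruction, creating a node of level $\gamma$ and birth stage $t$, provided that:

- the specified parent exists and is $\gamma$-visible; and
- no $\gamma$-visible node of level $\gamma$ already has the requested name.

Finitely many nodes are born at each stage. If $y$ is the parent of $x$ and is not the root, then
$$\ell(y)\ge\ell(x)\quad\text{and}\quad b(y)\sqsubseteq_{\ell(x)}b(x).\tag{3.1}$$

Define
$$T_\gamma=\{\text{root}\}\cup\{x:\ell(x)\ge\gamma,\ b(x)\in Z_\gamma\},$$
$$U_\gamma=\{\text{root}\}\cup\{x:\ell(x)>\gamma,\ b(x)\in Z_\gamma\}.$$
These are subtrees, by (3.1) and Lemma 2.3(1). We have $T_0=T$. At limits, $T_\lambda=\bigcap_{\gamma<\lambda}T_\gamma$ by Lemma 2.3(2).

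For $\gamma<\beta$, the tree $U_\gamma$ is $Z_\gamma$-c.e. By Lemma 2.3(3), $T_{\gamma+1}$ is a $\Pi^0_2(Z_\gamma)$ subtree of it.

Suppose that $x\in U_\gamma\setminus T_{\gamma+1}$ and that $z\in U_\gamma$ is a descendant of $x$. By (3.1), $b(x)\sqsubseteq_{\gamma+1}b(z)$, where $b(z)\in Z_\gamma$. Since $b(x)\notin Z_{\gamma+1}$, Lemma 2.3(3) leaves only finitely many possibilities for $b(z)$, and hence for $z$.

Thus $(U_\gamma,T_{\gamma+1})$ satisfies the hypotheses of Lemma 3.2 with $X=Z_\gamma$, whatever the programs are. Indices for this pair are computable from $\gamma$ and an index for the family of programs.

**The programs.** By the recursion theorem with parameters, we may choose the family as follows.

- With oracle $Z_\beta$, the program $M_\beta$ lists the nonroot nodes of $B$.
- For $\gamma<\beta$, with oracle $Z_\gamma$, the program $M_\gamma$ lists the nodes that Lemma 3.2 adds to $U_\gamma$, using $V=T_{\gamma+1}$, $w(m)=u(\omega\gamma+m)$ and $g=g_\gamma$.

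**Verification.** At a stage $t\in Z_\gamma$, the simulation of $M_\gamma$ is an initial part of its true run. Moreover, the $\gamma$-visible nodes are exactly the nodes of $T_\gamma$ born so far. By induction along the true run, each of its instructions is carried out at exactly one stage in $Z_\gamma$. No other nodes of level $\gamma$ are born at those stages.

Hence $T_\beta\cong B$. For $\gamma<\beta$, the tree $T_\gamma$ is isomorphic over $U_\gamma$ to the tree supplied by Lemma 3.2. Therefore
$$T_\gamma^{[\omega]}=T_{\gamma+1}\qquad\text{and}\qquad u_{G(T_\gamma)}(m)=u(\omega\gamma+m)\quad(m<\omega).$$
Transfinite induction gives $T^{[\omega\gamma]}=T_\gamma$ for all $\gamma\le\beta$. Both conclusions follow. ∎

## 4. Proof of Theorem B

### Upper bounds

We first describe $C$, among all groups $D$, by a computable sentence. In cases (a)–(e) its complexity will be $\Pi_1$, $d\text{-}\Sigma_1$, $\Pi_2$, $d\text{-}\Sigma_2$ and $\Pi_3$, respectively.

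In case (a), say that $D=0$. In case (b), say that $C$ embeds in $D$ and that $|D|\le|C|$.

In the other cases, begin with the $\Pi_2$ sentence $p^nD=p^{n+1}D$. It implies that $D$ has a decomposition of the same form as $C$, with multiplicities $m_1',\dots,m_{n+1}'$. For $1\le k\le n+1$, put
$$N_k(D)=\dim(p^{k-1}D)[p]=m_k'+\dots+m_{n+1}'.$$
For finite $r$, the statement $N_k(D)\ge r$ is $\Sigma_1$, and $m_k'\ge r$ is $\Sigma_2$. So "$m'_k=m_k$ for all $k$" is $\Pi_3$, which handles (e).

For (c) and (d), add the $\Pi_2$ statement that $N_k(D)=N_k(C)$ for all $k$. If no $m_k$ is infinite, this determines $D$. If exactly one $m_k$ is infinite, it determines $m'_j$ for $j\ge k$. For each $j<k$, add the $\Pi_2$ statement $m_j'\le m_j$ and the $\Sigma_2$ statement $m_j'\ge m_j$. The latter statements are vacuous in case (c).

Now restrict the quantifiers of this description to the $\Pi_{2\beta}$-definable subgroup $p^{\omega\beta}G$. The result is a computable sentence of complexity $\Gamma$. By (2.1), it remains to add the $\Pi_2$ axioms for groups and, if $\beta>0$, agreement with $u_G$ below $\omega\beta$. That agreement is a $\Pi_{2\beta+1}$ sentence, and it is a $\Pi^0_{2\beta+1}$ condition on indices when $G$ is computable. Since $G$ is infinite, $\Gamma$ contains $\Pi_2$.

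This proves the upper bounds in (1) and (2). The upper bound in (3) was noted in Section 2.

### Hardness in (2)

Put $X=J_\beta$. Let $P$ be a set of the finite complexity assigned above to the case at hand, relative to $X$. We construct uniformly $X$-c.e. trees $B_z$ such that $G(B_z)\cong C$ exactly when $z\in P$. Theorem 3.1, applied with $u=u_G\restriction\omega\beta$, then gives the reduction.

Fix a computable tree $B$ of chains representing $C$.

**(a)** Start with the root. Add one child if $z$ leaves $P$.

**(b)** Write $P=P_1\setminus P_2$, where $P_2\subseteq P_1$ are $X$-c.e. Enumerate $B$ if $z\in P_1$. Add one further child of the root if $z\in P_2$.

**(c)** Enumerate one more node of $B$ each time the $\Pi^0_2(X)$ condition for $z$ receives a new confirmation. The result is $B$ if $z\in P$, and is finite otherwise.

**(d), (e)** Choose $j<k$ with $m_j>0$ and $m_k=\omega$. In case (e), choose $m_j=\omega$ as well.

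We can replace $m_j$ by any value $c_z\le\omega$ for which "$r<c_z$" is uniformly $\Sigma^0_2(X)$, leaving the other multiplicities unchanged. To do so, replace the chains of length $j$ in $B$ by one chain of length $j$ for each ticket for $c_z$. When a ticket is cancelled, extend its chain to length $k$, or to infinite length if $k=n+1$. This does not change $m_k=\omega$.

In case (d), write $P=P_1\setminus P_2$ with $P_2\subseteq P_1$ in $\Sigma^0_2(X)$, and take
$$c_z=m_j-1+\chi_{P_1}(z)+\chi_{P_2}(z).$$
In case (e), write $z\in P\iff\forall i\,Q(z,i)$ with $Q\in\Sigma^0_2(X)$, and take
$$c_z=|\{r:\forall i\le r\ Q(z,i)\}|.$$
In both cases, $c_z=m_j$ exactly when $z\in P$.

If $G$ is reduced and $n\ge1$, every chain used has length at most $n$. The resulting groups then belong to $K_{\omega\beta+n}$.

### Hardness in (3)

Let $\alpha=\omega\beta$. Whether $\beta$ is a successor or a limit, every $\Pi^0_{\hat\alpha}$ set $P$ has a representation
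$$z\in P\iff\forall\gamma<\beta\ \forall i\ Q(z,\gamma,i),$$
where $Q(\cdot,\gamma,\cdot)$ is uniformly $\Sigma^0_2(J_\gamma)$.

Let $(g_\gamma)$ be a scale for $u_G$. Obtain $u_z$ from $u_G$ by setting the value at $\omega\gamma+g_\gamma(2i+1)$ to zero whenever $Q(z,\gamma,i)$ fails. Since $g_\gamma$ is increasing and $J_\gamma'$-computable, $u_z$ is effective, uniformly in $z$. The functions $i\mapsto g_\gamma(2i)$ form a scale for it.

Theorem 3.1, with $B$ a single node, produces a member of $K_\alpha$ with Ulm function $u_z$. It is isomorphic to $G$ exactly when $z\in P$.

### The lower bound in (1)

Suppose $G$ has a Scott sentence of complexity $\Gamma'$. Choose an oracle $Y$ relative to which $G$, its length, its Ulm function and this sentence are all computable. Then $G$ is scaled relative to $Y$. The relativized reductions in (2) show that every $\Gamma(Y)$ set is $\Gamma'(Y)$. By the hierarchy theorem, $\Gamma\subseteq\Gamma'$. ∎

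## 5. Proof of Theorem A

**Part (1).** Given $G\in K_\alpha$, take the sets
$$S_\gamma=\{\langle m,k\rangle:k<u_G(\omega\gamma+m)\}\qquad(\gamma<\beta).$$
Apply Lemma 2.1 to $p^{\omega\beta}G$. Let $f(i)$ be the length of the $i$th chain, or $0$ if there is no such chain. By (2.1), the map $G\mapsto((S_\gamma),f)$ reduces $E_\alpha$ to $L_\beta\times H_{\beta,n}$.

Conversely, given $(S_\gamma)$ and $f$, put
$$u(\omega\gamma+2m)=1,\qquad u(\omega\gamma+2m+1)=\chi_{S_\gamma}(m).$$
This function is effective and has the scale $g_\gamma(i)=2i+2$. Let $B$ have a chain of length $f(i)$ beneath the root for each $i$. Theorem 3.1 produces a member of $K_\alpha$, and (2.1) shows that this is a reduction.

Now consider groups of length at most $\alpha-1$ that need not be reduced. For these, $p^{\omega\beta}G$ is a direct sum of copies of $\mathbb Z(p^\infty)$ and of cyclic groups of order at most $p^{n-1}$. The same two reductions work, with the value $f(i)=n$ standing for an infinite chain.

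**Part (3).** Agreement below $\omega\beta$ was bounded in Section 2, which gives the upper bound for $n=0$. If $n=1$, it remains to compare the dimensions of two $J_\beta$-computable vector spaces. This is $\Pi^0_2(J_\beta)$. If $n\ge2$, comparing the remaining Ulm invariants is $\Pi^0_3(J_\beta)$.

For hardness, apply Theorem 3.1 with $u\equiv1$. We obtain a scaled group $G\in K_\alpha$ for which $p^{\omega\beta}G$ is, in the three cases,
$$0,\qquad\mathbb Z(p)^{(\omega)},\qquad(\mathbb Z(p)\oplus\mathbb Z(p^2))^{(\omega)}.$$
By Theorem B, isomorphism with this fixed group already has the required hardness within $K_\alpha$.

**Part (2).** Inclusion gives $E_\alpha\le_cE_{\alpha+1}\le_cE_{\alpha'}$. So it suffices to prove $E_{\alpha+1}\not\le_cE_\alpha$. For $n=0$ this follows from (3). Let $n\ge1$, suppose that a reduction exists, and put $Y=J_\beta'$.

Suppose we are given $n$ sets that are $Y$-c.e., with cardinalities $a=(a_0,\dots,a_{n-1})\in(\omega+1)^n$. Build a $J_\beta$-c.e. tree as follows. Hang infinitely many chains of length $n+1$ beneath the root. For each ticket for $a_j$, hang a chain of length $j+1$, and extend it to length $n+1$ if the ticket is cancelled. Theorem 3.1, with $u\equiv1$, turns this tree into a member of $K_{\alpha+1}$.

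Applying the supposed reduction gives a group $G_a\in K_\alpha$. Its isomorphism type depends only on $a$, and it determines $a$.

We use the familiar monotonicity argument for reductions (compare [7]). Let $\Phi$ be an isomorphism-invariant property that is $Y$-c.e. within $K_\alpha$. We claim that if $a\le b$ coordinatewise, then $\Phi(G_a)$ implies $\Phi(G_b)$. Indeed, uniformly in $z$ we can $Y$-enumerate sets whose sizes are $a$ if $z\notin Y'$, and $b$ if $z\in Y'$. If the implication failed, the complement of $Y'$ would be $Y$-c.e.

The following properties of $G$ are $Y$-c.e. within $K_\alpha$:

- agreement of $u_G$ with the Ulm function of $G_{(0,\dots,0)}$ below $\omega\beta$;
- $u_G(\omega\beta+j)>k$, for $j<n$;
- $u_G(\alpha-1)\le k$, since this invariant is the dimension of the $J_\beta$-c.e. vector space $p^{\alpha-1}G$.

It follows that the invariants of $G_a$ below $\omega\beta$ and at $\alpha-1$ do not depend on $a$. The remaining invariants therefore define an order-preserving injection
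$$F:(\omega+1)^n\to(\omega+1)^{n-1}.$$

We show by induction on $d$ that if $a$ has $d$ infinite coordinates, then $F(a)$ has at least $d$. Suppose $a$ has $d+1$ infinite coordinates. Replace one of them by $r<\omega$ to obtain $a^r$. The points $F(a^r)\le F(a)$ are distinct, and each has at least $d$ infinite coordinates. If $F(a)$ had at most $d$, there would be only finitely many such points below it. This proves the induction step.

Taking $a=(\omega,\dots,\omega)$ gives a contradiction. ∎

## 6. Proof of Theorem C

Consider the statement that $A_a$ is a group, $p^{\omega^2}A_a=0$, $p^{\omega n}A_a\ne0$ for all $n$, and $u_{A_a}=u^e$. It is $\Pi^0_{\omega+1}$. Quantifying over $a$ gives the upper bound.

For hardness we will defeat a group by making the target Ulm function vanish at the height of one of its elements of order $p$. We first show how to build trees that avoid such zeros, at the cost of a bounded increase in rank.

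### Avoiding one invariant

A tree *avoids* $\delta$ if every nonroot node of rank $\delta$ has a nonroot parent and has greater rank than all its siblings. By (2.2), this implies that $u_{G(T)}(\delta)=0$.

A *cone* is a node together with all its descendants. A well-founded tree $S$ is *built over* $V$ if it consists of one or more disjoint cones isomorphic to $V$, together with their ancestors. This relation is transitive, and it implies $\operatorname{rk}S\ge\operatorname{rk}V$. Every node of $S$ of rank less than $\operatorname{rk}V$ lies strictly below the top of one of these cones. Hence:

$(*)$ If $S$ is built over $V$, and $V$ avoids $\delta<\operatorname{rk}V$, then $S$ avoids $\delta$.

**Lemma 6.1.** Let $x_1,\dots,x_k\le\omega$ be given by $X$-computable nondecreasing approximations. Let $h$ be the first finite term of this list, if there is one. Let $V$ be a well-founded $X''$-c.e. tree. One can uniformly $X$-enumerate a well-founded tree $R$ such that:

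1. $R$ avoids $h$, if $h$ is defined;
2. for each $m<\omega$ other than $h$, the root of $R$ has infinitely many children of rank $m$;
3. $R^{[\omega]}$ is built over $V$ and has rank at most $\operatorname{rk}V+\omega(k+1)$.

*Proof.* Apply Theorem 3.1 relative to $X$, with $\beta=1$ and $u\equiv1$. We obtain a well-founded $X$-c.e. tree $U$ of infinite rank with $U^{[\omega]}\cong V$.

Put $Q_{k+1}=U$. For $j=k,\dots,1$, define $X$-c.e. trees as follows.

- Take the nodes of $Q_{j+1}$ of depth at most $x_j$, the root having depth $0$. Hang this truncation beneath a new root to obtain $P_j$.
- For each $m<\omega$, let $U_{j,m}$ consist of the root of $U$ and the nodes enumerated while the approximation to $x_j$ is at most $m$. This tree equals $U$ if $x_j\le m$, and is finite otherwise. Hang all the $U_{j,m}$ beneath a new root to obtain $F_j$.
- Hang a copy of $P_j$ beneath every node of $F_j$ to obtain $Q_j$.

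By downward induction, each $Q_j$ is well-founded. It has infinite rank, because it contains a copy of $U$ or of $Q_{j+1}$.

*Suppose $x_j$ is finite.* The truncation has rank exactly $x_j$, and all nodes of $F_j$ have rank at least $x_j+2$ in $Q_j$. Thus each node of rank $x_j$ is the only child of the top of a copy of $P_j$. So $Q_j$ avoids $x_j$.

Hanging copies of the bounded-depth tree $P_j$ does not change which nodes have infinite rank. Hence $Q_j^{[\omega]}$ is a root with copies of $V$ hung beneath it. It is built over $V$ and has rank $\operatorname{rk}V+1$.

*Suppose $x_j=\omega$.* Then $Q_j$ is built over $Q_{j+1}$. By $(*)$, it avoids each finite number that $Q_{j+1}$ avoids. Also, $Q_j^{[\omega]}$ is built over $Q_{j+1}^{[\omega]}$. Since every $U_{j,m}$ is finite,
$$\operatorname{rk}Q_j^{[\omega]}\le\operatorname{rk}Q_{j+1}^{[\omega]}+\omega.$$

Start at the first $j$ for which $x_j$ is finite, or at $k+1$ if there is none, and descend to $1$. We conclude that $Q_1$ avoids $h$, if $h$ is defined, and that $Q_1^{[\omega]}$ is built over $V$ with rank at most $\operatorname{rk}V+\omega k$.

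The statement "$h$ is defined and equals $m$" is $\Pi^0_2(X)$. So we can issue tickets for the function that is $0$ at $h$ and $\omega$ elsewhere. To form $R$, hang beneath a new root a copy of $Q_1$ and, for each ticket of value $m$, a chain of length $m+1$. If a ticket is cancelled, hang a copy of $Q_1$ beneath the last node of its chain.

The uncancelled chains give (2). None of them has a top of rank $h$, and every other node of finite rank lies inside a copy of $Q_1$. This gives (1). Finally, $R^{[\omega]}$ is built over $Q_1^{[\omega]}$ and has rank at most $\operatorname{rk}Q_1^{[\omega]}+\omega$. This gives (3). ∎

### The reduction

Let $O=\bigoplus_nJ_n$, so that $\Sigma^0_{\omega+2}=\Sigma^0_3(O)$. Cofiniteness of $O$-c.e. sets is complete for this class. Given an index for an $O$-c.e. set $W$, we uniformly define an effective $u:\omega^2\to\{0,\omega\}$ that is realized exactly when $W$ is cofinite.

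Let $W[n]$ be the finite part of $W$ enumerated in $n$ steps using only the columns $J_0,\dots,J_n$. Let $\mu_e(n)$ be the $e$th element of $\omega\setminus W[n]$, counting from $0$.

Say that $e$ *moves* at $N>0$ if $\mu_e(N)\ne\mu_e(N-1)$. Say that $e$ *rests* at $n$ if it moves at some $N$ with $N\le n\le N(N+2)$. The oracle $J_n$ decides whether $e$ moves or rests at $n$.

Define uniformly $J_n$-limitwise monotonic values $x_{n,e}\le\omega$ as follows. Start with approximation $0$. Using $J_n$, search for the least element $a_{n,e}$ of order $p$ in $p^{\omega n}A_e$. If it is found, raise the approximation to at least $m$ whenever $a_{n,e}\in p^{\omega n+m}A_e$ is verified. We run this procedure even if $e$ is not an index of a group, in which case the resulting value is immaterial.

Recursively, let $I_n$ be the set of $e\le n$ that do not rest at $n$ and have not won at any smaller $n$. The least $e\in I_n$ with $x_{n,e}<\omega$, if there is one, *wins* at $n$, and we put $h_n=x_{n,e}$. Since $J_{n+1}$ determines the winner at $n$, the finite set $I_n$ is uniformly $J_n$-computable. Define
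$$u(\omega n+m)=\begin{cases}0&\text{if $h_n$ is defined and }m=h_n,\\ \omega&\text{otherwise.}\end{cases}$$
The first condition is uniformly $\Pi^0_2(J_n)$, so $u$ is effective.

### If $W$ is coinfinite, then $u$ is not realized

In this case each $e$ moves only finitely often, and so rests only finitely often. Suppose $A_e$ is reduced of length $\omega^2$ with Ulm function $u$.

If $x_{n,e}$ is finite, then $a_{n,e}$ has order $p$ and height exactly $\omega n+x_{n,e}$. The Ulm invariant at that ordinal is therefore nonzero. So $e$ never wins, and $e\in I_n$ for all large $n$.

For each $n$, the height of $a_{n,e}$ lies in some block $n'\ge n$. By minimality, $a_{n',e}=a_{n,e}$, so $x_{n',e}$ is finite. Hence for infinitely many $n'$ we have both $e\in I_{n'}$ and $x_{n',e}<\omega$. At each such $n'$, some number smaller than $e$ wins. This is impossible, because each number wins at most once.

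### If $W$ is cofinite, then $u$ is realized

Let $d=|\omega\setminus W|$. Then $d$ moves infinitely often, and whenever $d$ moves, so does every $e\ge d$. Fix $n_0$ such that no $e<d$ wins at any $n\ge n_0$.

Call $N$ *quiet* if $N\ge n_0$ and $d$ moves at $N$. There are infinitely many quiet numbers, and $J_N$ decides whether $N$ is quiet. If $N$ is quiet, then
$$h_r\text{ is undefined for }N\le r\le N(N+2).\tag{6.1}$$

Given $M$, let $N$ be the least quiet number that is at least $M$. Let $R_N$ be a single node. For $n=N-1,\dots,0$, obtain $R_n$ from Lemma 6.1 with $X=J_n$, with $V=R_{n+1}$, and with the list $(x_{n,e})_{e\in I_n}$ in increasing order of $e$.

The tree $R_0$ is c.e. uniformly in $M$, although $N$ need not be computable from $M$. Indeed, the recursion theorem gives a program that behaves as follows on input $(M,n)$ with oracle $J_n$. It tests whether $n$ is quiet and at least $M$. If so, it enumerates a single node. Otherwise it runs Lemma 6.1, using its own index for $(M,n+1)$ as the index of $V$.

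We claim that for $n\le N$ the tree $R_n$ is well-founded and has the following properties.

- **(i)** $\omega\cdot(N-n)\le\operatorname{rk}R_n\le\omega\cdot(N-n)(N+2)$.
- **(ii)** If $n\le r<N$ and $h_r$ is defined, then $R_n$ avoids $\omega(r-n)+h_r$.
- **(iii)** If $n\le r<N$ and $u(\omega r+m)=\omega$, then some node of $R_n$ has infinitely many children of rank $\omega(r-n)+m$.

We argue by downward induction, the case $n=N$ being trivial. For $n<N$ we have $\operatorname{rk}R_n=\omega+\operatorname{rk}R_n^{[\omega]}$ and $|I_n|\le n+1$. So Lemma 6.1(3) gives
$$\omega+\operatorname{rk}R_{n+1}\le\operatorname{rk}R_n\le\omega+\operatorname{rk}R_{n+1}+\omega(n+2).$$
Since $n+3\le N+2$, this proves (i).

For $r=n$, properties (ii) and (iii) are Lemma 6.1(1) and (2). For $r>n$, they pass from $R_{n+1}$ to $R_n^{[\omega]}$, which is built over it. For (ii), this uses $(*)$ and the lower bound in (i). Passing from $R_n^{[\omega]}$ to $R_n$ changes each rank $\delta$ to $\omega+\delta$ and adds only nodes of finite rank. This proves the claim.

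Let $G_M=G(R_0)$. It is reduced of length less than $\omega^2$. By (ii) and (iii), its Ulm function agrees with $u$ below $\omega N$. It also vanishes at every other zero of $u$: by (6.1), such a zero lies in a block $r>N(N+2)$, which is above $\operatorname{rk}R_0$ by (i).

The groups $G_M$ are uniformly computable, and Ulm invariants add over direct sums. Therefore $\bigoplus_MG_M$ is a computable reduced group of length $\omega^2$ with Ulm function $u$. ∎

Having a scale is a $\Sigma^0_{\omega+1}$ property of $u^e$, and by Theorem 3.1 it implies realizability. Theorem C therefore also recovers the existence, proved in [9], of a computable reduced group of length $\omega^2$ whose limitwise monotonic functions cannot be chosen uniformly.
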